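\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Uniform structure of the James space]{On the non-uniqueness of the uniform structure of the James space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B80, 46B03, 46B20}

\begin{abstract}
We prove that the James space $J$ is not determined by its uniform structure, which answers a question recorded by G. Godefroy, G. Lancien and V. Zizler. More precisely, $J$ is uniformly homeomorphic to continuum many pairwise non-isomorphic Banach spaces. The same is true of the dual $J^*$ and of the James tree space.
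\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the quasi-reflexive space of R. C. James \cite{James50}. Our purpose is to prove the following theorem.

\begin{thm}\label{intro}
There is a family of continuum many separable reflexive Banach spaces $X$ such that the spaces $J\oplus X$ are all uniformly homeomorphic to $J$, while none of them is isomorphic to a subspace of $J$ or of another one.
\end{thm}

We first place this statement among the known results. A Banach space is \emph{determined by its uniform structure} if every Banach space uniformly homeomorphic to it is isomorphic to it. The first separable space without this property was found by M. Ribe \cite{Ribe} in 1984, and super-reflexive examples followed in \cite{AL}. On the positive side, W. B. Johnson, J. Lindenstrauss and G. Schechtman obtained the next result in \cite{JLS}.

\begin{thm}
For $1<p<\infty$, the space $\ell_p$ is determined by its uniform structure.
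\end{thm}

The same holds for $\ell_p\oplus\ell_q$ when $p,q\in(1,\infty)\setminus\{2\}$ \cite{JLS,KR}, and for some of the spaces $(\sum_n\ell_r^n)_{\ell_p}$ \cite{KaltonAsymptotic}. The books \cite{BaL,BL} give an account of the subject. The James space is determined by its \emph{Lipschitz} structure, as one sees by combining differentiation with a theorem of P. G. Casazza \cite{Casazza}. This is noted by G. Godefroy, G. Lancien and V. Zizler in \cite[Table 1]{GLZ}, where the corresponding question for the uniform structure is listed as open. Later work on the nonlinear geometry of $J$, such as \cite{LPP,LR,Netillard}, produced obstructions to embeddings. To our knowledge the question had remained open.

The closest precedent for Theorem \ref{intro} is an example of N. J. Kalton \cite{KaltonExamples}.

\begin{thm}
Let $1<p<\infty$ and let $(E_n)$ be dense, for the Banach--Mazur distance, among all finite dimensional spaces. The $\ell_p$-sum of the $E_n$ is uniformly homeomorphic to their sum with respect to the $p$-convexified Tsirelson space.
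\end{thm}

Thus $\ell_p$ estimates on weakly null trees of infinite rank can be lost under a uniform homeomorphism, and our spaces are distinguished by the same phenomenon. Kalton's example cannot be placed inside $J$ as a direct summand, because $J^*$ has cotype $2$ \cite{Pisier}. We need spaces which fail a lower $\ell_2$ estimate on trees although their finite dimensional pieces are uniformly complemented in $J$, and we need homeomorphisms which use only these pieces.

Our spaces are $\ell_2$-sums of renormings of Hilbert space, indexed by well-founded countably branching trees. They are defined in section 2, in the manner of the Schreier families and of the repeated averages \cite{AA,AMT}. That section also contains a version of Ribe's gluing argument for almost linear maps. In section 3 we deduce the main result from three propositions. Two of them are linear and are proved in section 4. The third one, which provides the almost linear maps, is proved in section 5. Section 6 deals with $J^*$ and with the James tree space $JT$, for which we obtain the following.

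\begin{thm}\label{intro2}
Each of the spaces $J^*$ and $JT$ is uniformly homeomorphic to continuum many pairwise non-isomorphic Banach spaces.
\end{thm}

\section{Definitions, notation and preliminary results}

All spaces are real, all direct sums are $\ell_2$-sums, and $\N=\{1,2,\dots\}$. For a real function $x$ on a totally ordered set, put
$$\var(x)=\sup_{t_0<\dots<t_k}\Big(\sum_{i=1}^k|x(t_i)-x(t_{i-1})|^2\Big)^{1/2}.$$
Then $J=\{x\in c_0:\var(x)<\infty\}$, with the norm $\var$. The finitely supported sequences are dense in $J$. If $x_1,\dots,x_m$ have disjoint supports, each increment of their sum involves at most two of them, so
\begin{equation}\label{Jupper}
\Big\|\sum x_k\Big\|^2\leq 2\sum\|x_k\|^2.
\end{equation}
If the supports are finite, successive and separated by at least one integer, then
\begin{equation}\label{Jlower}
\sum\|x_k\|^2\leq\Big\|\sum x_k\Big\|^2.
\end{equation}

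\subsection*{The trees}
Fix $K\in\N$. A \emph{node} is a non-empty finite sequence of positive integers. We write $u\preceq v$ if $v$ extends $u$, and $v^\frown i$ for the immediate successors of $v$. The \emph{weight} of $s=(s_1,\dots,s_k)$ is $\wt(s)=K+s_1+\dots+s_k$.

Let $\beta\in\N^\N$ and consider the chain of its initial parts $\beta|1,\beta|2,\dots$. A $0$-segment is a single node of this chain. For $j\geq1$, the $j$-segment with first node $s$ consists of $2^{\wt(s)}$ consecutive $(j-1)$-segments followed by one more node. By induction, every node of the chain is the first node of exactly one $j$-segment, and this segment is finite. The \emph{blocks} of $\beta$ are the $K$-segment starting at $\beta|1$, the $(K-1)$-segments of which it is made, the $(K-2)$-segments of which these are made, and so on. A block which is a $j$-segment has \emph{level} $j$. This decomposition is read from left to right: whether a block of level $j$ begins or ends at $\beta|k$ depends only on $\beta|k$.

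Let $T_K$ be the set of nodes which belong to a block of some $\beta$. Each $w\in T_K$ is the last node of a unique block $B(w)$, whose level is denoted by $\lev(w)$. If $\lev(w)\geq1$, let $S(w)$ be the set of the last nodes of the blocks of level $\lev(w)-1$ inside $B(w)$. Its cardinality is $n(w)=2^{\wt(s)}$, where $s$ is the first node of $B(w)$, and
$$B(w)=\{w\}\cup\bigcup_{u\in S(w)}B(u).$$
The tree $T_K$ has no infinite chain. Its set $\Omega$ of maximal nodes is the set of nodes of level $K$, and every other node has all its immediate successors in $T_K$. The blocks of $\omega\in\Omega$ are the sets $B(w)$ with $w\preceq\omega$.

For $v\in T_K$ and $\lev(v)\leq j\leq K$, the possible ends of the block of level $j$ containing $v$ form the set
$$C_j(v)=\{w\in T_K:\ \lev(w)=j,\ v\in B(w)\}.$$
Every $\omega\in\Omega$ which extends $v$ extends exactly one element of $C_j(v)$. The blocks $B(w)$, $w\in C_j(v)$, all have the same first node, which we call $s_j(v)$. Finally $C_j(v)=\{v\}$ if $j=\lev(v)$, and otherwise $C_j(v)$ is the disjoint union of the sets $C_j(v^\frown i)$.

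\subsection*{The spaces}
Let $(e_v)$ be the unit vectors indexed by $T_K$. Put $G_w=e_w$ if $\lev(w)=0$, and
$$G_w=e_w+\frac1{n(w)}\sum_{u\in S(w)}G_u$$
otherwise. The \emph{random descent} from $w$ starts at $w$ and moves from each node $u$ to a uniformly chosen element of $S(u)$, until it reaches level $0$. Then $G_w(v)$ is the probability that it visits $v$. So $G_w$ is supported by $B(w)$ and has mass $1$ on each of the levels $0,\dots,\lev(w)$. Moreover
\begin{equation}\label{Gindep}
G_w(v)=\prod_{\lev(v)<i\leq j}2^{-\wt(s_i(v))}\qquad\text{for every }w\in C_j(v).
\end{equation}
For non-negative $c\in\ell_1(T_K)$ let
$$\rho(c)=\inf\Big\{\|m\|_1:\ m\geq0,\ c\leq\sum_w m(w)G_w\Big\}.$$
The function $\rho$ is monotone, positively homogeneous and countably subadditive. It satisfies $\rho(e_v)=1$, $\rho(G_w)\leq1$ and
\begin{equation}\label{equiv}
\rho(c)\leq\|c\|_1\leq(K+1)\rho(c).
\end{equation}
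For $D\subset T_K$, we denote by $X_K(D)$ the space $\ell_2(D)$ with the equivalent norm $\|x\|=\rho(x^2)^{1/2}$, the $2$-convexification of $\rho$. We call \emph{section} a space $X_K(F)$ with $F$ finite, and \emph{section sum} an $\ell_2$-sum of countably many sections, in which $K$ may vary. For example, $\ell_2$ is a section sum.

\begin{lm}\label{push}
In the definition of $\rho(c)$ one may require that $m\leq c$.
\end{lm}

\begin{proof}
Treat the levels $j=K,\dots,0$ in turn. For each $w$ of level $j$ with $m(w)>c(w)$, lower $m(w)$ to $c(w)$ and, if $j\geq1$, share the excess equally among the elements of $S(w)$. This does not increase $\|m\|_1$. The function $\sum m(u)G_u$ changes only at the nodes $w$ just treated, and there it is still at least $c(w)$.
\end{proof}

\subsection*{Almost linear maps}
A \emph{$\kappa$-Hilbertian space} is a Hilbert space, with norm $|\cdot|$, endowed with a second norm such that $\kappa^{-1}|\cdot|\leq\|\cdot\|\leq\kappa|\cdot|$. As a Banach space it carries the norm $\|\cdot\|$. An $\ell_2$-sum of such spaces is again $\kappa$-Hilbertian. An \emph{$\eps$-pair} from $X$ to $Y$ consists of positively homogeneous maps $f:X\to Y$ and $g:Y\to X$, not necessarily continuous, such that for all $x\in X$ and $z\in Y$:
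\begin{enumerate}
\item[(P1)] $g(f(x))=x$, $\ |f(x)|\leq|x|$ and $|g(z)|\leq|z|$;
\item[(P2)] $|\langle g(z),x\rangle-\langle z,f(x)\rangle|\leq\eps|x||z|$;
\item[(P3)] $\|f(x)\|\leq4\|x\|$ and $\|g(z)\|\leq4\|z\|$.
\end{enumerate}
The next proposition combines the shift of Pe{\l}czy\'nski's decomposition method with Ribe's idea of changing a map slowly with the distance to the origin (see \cite{Ribe,KaltonExamples}). What matters is that the constant $66$ does not depend on $\kappa$.

\begin{prp}\label{glue}
Let $X$ be $\kappa$-Hilbertian, let $H=(X,|\cdot|)$ and let $\delta>0$. Assume that for every $\eps\in(0,1)$ there is an $\eps$-pair from $X$ to a $\kappa$-Hilbertian space $Y_\eps$. Then there are a space $W$, which is an $\ell_2$-sum of countably many copies of $H$ and of spaces $Y_\eps$, and a bi-Lipschitz bijection $\Phi:X\oplus W\to W$ such that $\Phi(0)=0$ and
$$\|\Phi^{\pm1}(a)-\Phi^{\pm1}(a')\|\leq66\|a-a'\|+\delta\qquad\text{for all }a,a'.$$
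\end{prp}

\begin{proof}
The letter $C$ denotes absolute constants.

\emph{Step 1: one pair.} Let $(f,g)$ be an $\eps$-pair from $X$ to $Y$. Say that a map $\varphi$ between Hilbert spaces is almost linear if
$$|\varphi(a)|\leq C|a|\quad\text{and}\quad|\varphi(a)-\varphi(a')-\varphi(a-a')|\leq C\eps(|a|+|a'|),$$
and write $\varphi\approx\psi$ if $|\varphi(a)-\psi(a)|\leq C\eps|a|$. Almost linearity is preserved by $\approx$, by sums, by compositions, and by letting a map act coordinatewise on an $\ell_2$-sum. For almost linear maps these operations respect $\approx$, and $\varphi\circ(\psi\pm\psi')\approx\varphi\circ\psi\pm\varphi\circ\psi'$. Hence a computation of bounded length may be carried out modulo $\approx$ as if the maps were linear.

By (P2), both $f$ and $g$ satisfy the second inequality above with $C=2$. In particular $|f(x)-f(x')|\leq|x-x'|+4\eps$ on the Euclidean unit sphere, so $f$ is $2$-Lipschitz on a maximal $4\eps$-separated subset of this sphere. By Kirszbraun's theorem (see \cite[Chapter 1]{BL}), a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends with the same constant. Extend this restriction to the sphere, project it onto the Euclidean unit ball, and extend the result by positive homogeneity. We get a map $\tilde f$, which is $5$-Lipschitz for the Euclidean norms, with $|\tilde f(x)|\leq|x|$ and $|\tilde f(x)-f(x)|\leq16\eps|x|$. Define $\tilde g$ in the same way.

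Consider the bijections $E(h,z)=(h,z+\tilde f(h))$ and $E'(h,z)=(h-\tilde g(z),z)$ of $H\oplus Y$. Let $V=EE'E$ and $P=fg$. Since $gf$ is the identity,
$$V(h,z)\approx(-gz,\ z-Pz+fh),\qquad V^{-1}(h,z)\approx(gz,\ z-Pz-fh).$$
Put $W=\ell_2(H\oplus Y)$. Define a bijection $\Theta:X\oplus W\to W$ as follows. Given $(x,(h_i,z_i)_{i\geq1})$, apply $V$ to each pair $(h_i,z_i)$. Next move each $H$-coordinate one place to the right and put $-x$ in the first place. Finally apply $V^{-1}$ to each pair. The formulas for $V^{\pm1}$ give
\begin{align*}
\Theta\big(x,(h_i,z_i)_i\big)&\approx\big(h_i,\ z_i-Pz_i+Pz_{i-1}\big)_i,\\
\Theta^{-1}\big((h_i,z_i)_i\big)&\approx\big(gz_1,\ (h_i,\ z_i-Pz_i+Pz_{i+1})_i\big),
\end{align*}
where $Pz_0$ stands for $fx$. By (P3), the two right hand sides multiply the norm $\|\cdot\|$ by at most $1+16+16$. As $\Theta^{\pm1}$ are almost linear, it follows that
\begin{equation}\label{theta1}
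\|\Theta^{\pm1}(a)-\Theta^{\pm1}(a')\|\leq33\|a-a'\|+C_0\kappa\eps(|a|+|a'|),
\end{equation}
for an absolute constant $C_0\geq1$.

\emph{Step 2: a path of pairs.} Let $(\eps_m)_{m\geq0}$ be a decreasing sequence in $(0,1)$, let $(f_m,g_m)$ be an $\eps_m$-pair from $X$ to $Y_{\eps_m}$, and let $Y$ be the $\ell_2$-sum of these spaces. For $s\in[m,m+1]$ and $\alpha=\frac\pi2(s-m)$, set
$$f^s(x)=\cos\alpha\, f_m(x)+\sin\alpha\, f_{m+1}(x),\qquad g^s(z)=\cos\alpha\, g_m(z_m)+\sin\alpha\, g_{m+1}(z_{m+1}).$$
This is an $\eps_m$-pair from $X$ to $Y$. The same formulas applied to the maps $\tilde f_m,\tilde g_m$ give approximations $\tilde f^s,\tilde g^s$ with the properties used in Step 1. They also satisfy $|\tilde f^s(x)-\tilde f^{s'}(x)|\leq2|s-s'||x|$, and likewise for $\tilde g^s$. So Step 1 yields bijections $\Theta_s:X\oplus W\to W$, $s\geq0$, which vanish at $0$ and satisfy \eqref{theta1} with $\eps=\eps_m$ when $s\in[m,m+1]$. After enlarging the absolute constant $C_0$, we also have
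\begin{equation}\label{theta2}
|\Theta_s^{\pm1}(a)-\Theta_{s'}^{\pm1}(a')|\leq C_0\big(|a-a'|+|s-s'||a'|\big).
\end{equation}

\emph{Step 3: gluing.} Let $\gamma=(66C_0^2\kappa^2)^{-1}$ and choose $(\eps_m)$ with $4C_0^2\kappa\eps_me^{(m+1)/\gamma}\leq\delta$. Define
$$\sigma(a)=\gamma\log(1+|a|),\qquad\Phi(a)=\Theta_{\sigma(a)}(a).$$
The solutions of $\Phi(a)=b$ correspond bijectively to the fixed points of the map $s\mapsto\sigma(\Theta_s^{-1}(b))$ on $[0,\infty)$. By \eqref{theta2} we have $|\Theta_s^{-1}(b)|\geq|b|/C_0$, and this map has Lipschitz constant at most $\gamma C_0^2<1$. Hence $\Phi$ is bijective.

Let $|a'|\leq|a|$ and $s=\sigma(a)\in[m,m+1]$. Since $|\sigma(a)-\sigma(a')||a'|\leq\gamma|a-a'|$,
$$\Phi(a)-\Phi(a')=\Theta_s(a)-\Theta_s(a')+r\quad\text{with}\quad|r|\leq C_0\gamma|a-a'|.$$
With \eqref{theta2} and $C_0\gamma\leq1/(2C_0)$, this shows that $\Phi$ is bi-Lipschitz. It also gives $\|r\|\leq\|a-a'\|/66$. As $|a|\leq e^{(m+1)/\gamma}$, the last term of \eqref{theta1} is at most $\delta/2$, both for $\Theta_s$ at the points $a,a'$ and for $\Theta_s^{-1}$ at their images. Therefore $\|\Phi(a)-\Phi(a')\|\leq34\|a-a'\|+\delta/2$ and
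$$\|a-a'\|\leq33\|\Phi(a)-\Phi(a')\|+\tfrac12\|a-a'\|+\tfrac\delta2,$$
which finishes the proof.
\end{proof}

\section{Main result}

Let $K_0=1$ and, for $i\geq1$, let $d_i=4K_{i-1}$ and $K_i=d_i^3$. Let $D_i$ be the set of nodes of $T_{K_i}$ whose level is a multiple of $d_i$. For $A\subset\N$ we define
$$Z_i=X_{K_i}(D_i),\qquad Z_A=\Big(\sum_{i\in A}Z_i\Big)_{\ell_2}.$$
Each $Z_i$ is isomorphic to $\ell_2$, so $Z_A$ is separable and reflexive. Theorem \ref{intro} follows from the next statement by letting $A$ run through a continuum of infinite sets with pairwise finite intersections.

\begin{thm}\label{main}
For every $A\subset\N$, the space $J\oplus Z_A$ is uniformly homeomorphic to $J$. It is isomorphic to a subspace of $J\oplus Z_{A'}$ if and only if $A\setminus A'$ is finite.
\end{thm}

The proof rests on three propositions.

\begin{prp}\label{absorb}
For every section sum $W$, the space $J\oplus W$ is isomorphic to $J$.
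\end{prp}

\begin{prp}\label{nonembed}
If a linear map $U:Z_i\to J\oplus Z_{\N\setminus\{i\}}$ satisfies $\|x\|\leq\|Ux\|\leq\Lambda\|x\|$ for all $x$, then $\Lambda\geq\sqrt{d_i}$.
\end{prp}

\begin{prp}\label{pairs}
Let $K\in\N$, $D\subset T_K$ and $\eps>0$. There is an $\eps$-pair from $X_K(D)$ to an $\ell_2$-sum of countably many sections $X_K(F)$, for which {\rm (P3)} holds with $3$ in place of $4$. Here the Euclidean norms are those given by the coordinates, so that both spaces are $\sqrt{K+1}$-Hilbertian.
\end{prp}

We postpone their proofs to sections 4 and 5, and derive the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{pairs} and \ref{glue}, there are section sums $W_i$ and bijections $\Phi_i:Z_i\oplus W_i\to W_i$, vanishing at $0$, such that $\Phi_i$ and $\Phi_i^{-1}$ have a modulus of continuity at most $\min(L_it,66t+2^{-i})$ for some constant $L_i$. Let $W$ be the $\ell_2$-sum of the $W_i$, $i\in A$. Acting coordinatewise, the $\Phi_i$ define a bijection from $Z_A\oplus W$ onto $W$. For every $k$, this bijection and its inverse have a modulus of continuity at most
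$$\max(L_1,\dots,L_k,66)\,t+2^{-k}.$$
So it is a uniform homeomorphism. Hence $J\oplus W\oplus Z_A$ is uniformly homeomorphic to $J\oplus W$, and Proposition \ref{absorb} gives the first assertion.

If $J\oplus Z_A$ embeds isomorphically into $J\oplus Z_{A'}$, Proposition \ref{nonembed} shows that $d_i$ is bounded for $i\in A\setminus A'$, so this set is finite. The converse holds because each $Z_i$ is isomorphic to $\ell_2$ and $J\oplus\ell_2$ is isomorphic to $J$.
\end{proof}

\section{The linear estimates in the trees}

We factor the sections through finite versions of the $2$-convexification of Rosenthal's stopping time space (see \cite{BO}). A \emph{forest} is a finite ordered set $\Sigma$ in which the predecessors of each element form a chain. Its minimal elements are its roots. For $a\in\R^\Sigma$, let
$$\|a\|_\Sigma^2=\max\Big\{\sum_{\sigma\in\mathcal A}a_\sigma^2:\ \mathcal A\subset\Sigma\text{ is an antichain}\Big\}.$$

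\begin{lm}\label{toforest}
For every section $X_K(F)$ there are a forest $\Sigma$ and linear maps $\alpha:X_K(F)\to\R^\Sigma$ and $\beta:\R^\Sigma\to X_K(F)$ with $\beta\alpha=\mathrm{Id}$, $\|\alpha\|\leq1$ and $\|\beta\|\leq\sqrt5$.
\end{lm}

\begin{proof}
Coordinate projections are contractive, so we may enlarge $F$ and assume that $B(w)\subset F$ for all $w\in F$. Let $\Sigma$ be the set of the sequences $\sigma=(v_0,\dots,v_j)$ in $F$ with $\lev(v_0)=0$ and $v_{i-1}\in S(v_i)$ for $1\leq i\leq j$, ordered by extension. Put $\bar\sigma=v_j$ and $\pi_\sigma=\prod_{i=1}^jn(v_i)^{-1}$. Thus $(\pi_\sigma)_{\bar\sigma=v}$ is the law of the random descent from $v$, written backwards. Define
$$(\alpha x)_\sigma=\sqrt{\pi_\sigma}\,x(\bar\sigma),\qquad(\beta a)(v)=\sum_{\bar\sigma=v}\sqrt{\pi_\sigma}\,a_\sigma.$$
Clearly $\beta\alpha=\mathrm{Id}$. The number $\pi_\sigma G_w(\bar\sigma)$ is the probability that the descent from $w$, written backwards, extends $\sigma$. These events are disjoint when $\sigma$ runs through an antichain $\mathcal A$. So $x^2\leq\sum m(w)G_w$ implies $\sum_{\sigma\in\mathcal A}(\alpha x)_\sigma^2\leq\|m\|_1$, and $\|\alpha\|\leq1$.

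Let $a\in\R^\Sigma$. By Lemma \ref{push} and the duality theorem of linear programming, there is $\gamma:F\to[0,\infty)$ with $\langle\gamma,G_w\rangle\leq1$ for all $w\in F$ and $\|\beta a\|^2=\sum_v\gamma(v)(\beta a)(v)^2$. For $\sigma=(v_0,\dots,v_j)$ put $\Gamma_\sigma=\sum_{i\leq j}\gamma(v_i)$. For the descent from $v\in F$ we have $\E\Gamma=\langle\gamma,G_v\rangle\leq1$ and, conditioning on $v_i$,
$$\E\Gamma^2\leq2\sum_i\E\Big[\gamma(v_i)\sum_{k\leq i}\gamma(v_k)\Big]=2\sum_i\E\big[\gamma(v_i)\langle\gamma,G_{v_i}\rangle\big]\leq2.$$
Hence $\sum_{\bar\sigma=v}\pi_\sigma(1+\Gamma_\sigma)^2\leq5$, and the Cauchy--Schwarz inequality gives
$$\|\beta a\|^2\leq5\sum_\sigma h_\sigma a_\sigma^2,\qquad\text{where }h_\sigma=\frac{\gamma(\bar\sigma)}{(1+\Gamma_\sigma)^2}\leq\int_{\Gamma_\sigma-\gamma(\bar\sigma)}^{\Gamma_\sigma}\frac{dt}{(1+t)^2}.$$
For each $t\geq0$, the $\sigma$ with $\Gamma_\sigma-\gamma(\bar\sigma)\leq t<\Gamma_\sigma$ form an antichain. So $\sum h_\sigma a_\sigma^2\leq\|a\|_\Sigma^2$.
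\end{proof}

The next lemma uses rapidly oscillating functions, like the embedding of $\ell_\infty^n$ into $J$ in \cite{GJ}, and the classical H\"older estimate for series of tent functions \cite{Ciesielski}.

\begin{lm}\label{toJ}
For every forest $\Sigma$ there are $k\in\N$ and linear maps $\alpha:\R^\Sigma\to\R^k$ and $\beta:\R^k\to\R^\Sigma$ such that $\beta\alpha=\mathrm{Id}$, the first and last coordinates of $\alpha a$ vanish, $\var(\alpha a)\leq17\|a\|_\Sigma$ and $\|\beta x\|_\Sigma\leq\var(x)$.
\end{lm}

\begin{proof}
Let $M=32(\#\Sigma)^2$. The \emph{cells} of an interval are the $M$ equal intervals into which it can be cut. Cut each cell of $[0,1]$ into equal intervals, one for each root, and call them \emph{copies} of these roots. If $I$ is a copy of a non-maximal $\sigma$, cut each cell of $I$ in the same way into copies of the immediate successors of $\sigma$. An element $\sigma$ of depth $d$, the roots having depth $1$, has $M_\sigma=M^d$ copies.

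For a copy $I=[s,t]$, let $\Lambda_I$ be the tent function of height $1$ on $I$, and let $\Delta_Ix=x(\frac{s+t}2)-\frac12(x(s)+x(t))$. Since $M$ is even, $\Delta_I\Lambda_{I'}$ equals $1$ if $I=I'$ and $0$ otherwise. Set
$$\alpha a=\sum_\sigma a_\sigma M_\sigma^{-1/2}\sum_{I\text{ copy of }\sigma}\Lambda_I,\qquad(\beta x)_\sigma=M_\sigma^{-1/2}\sum_{I\text{ copy of }\sigma}\Delta_Ix.$$
Restricting functions to the endpoints and midpoints of the copies, we get maps to and from some $\R^k$, with $\beta\alpha=\mathrm{Id}$. We have $(\beta x)_\sigma^2\leq\sum_I(\Delta_Ix)^2$, and the copies of the elements of an antichain do not overlap. So $\|\beta x\|_\Sigma\leq\var(x)$.

Let $\|a\|_\Sigma\leq1$. There are numbers $u_\sigma\geq a_\sigma^2$, with sum $1$ over the roots, such that $u_\sigma$ is the sum of $u$ over the immediate successors of $\sigma$ whenever $\sigma$ is not maximal. Indeed, start from the squared norm of the restriction of $a$ to $\{\tau\geq\sigma\}$, and pass any surplus on to the successors, beginning with the roots. Spread the mass $u_\sigma/M_\sigma$ uniformly on each copy of each maximal $\sigma$. This defines a probability $\lambda$ on $[0,1]$. For every $\sigma$ and every copy $I$ of $\sigma$, we have $\lambda(I)=u_\sigma/M_\sigma$, and each cell of $I$ has measure $\lambda(I)/M$.

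Fix a partition of $[0,1]$ into intervals $Q$. Let $r(I,Q)$ be the proportion of the length of $I$ covered by $Q$. The increment of $\Lambda_I$ over $Q$ is at most $\min(1,2r(I,Q))$ in absolute value, and it vanishes unless an endpoint of $Q$ is interior to $I$. We split the increment of $\alpha a$ over $Q$ into two parts.

The first part comes from the copies with $r(I,Q)<4/M$. For given $\sigma$ and $Q$, at most two copies of $\sigma$ contribute. So the sum over $Q$ of the squares of the contributions of $\sigma$ is at most
$$\frac8{M_\sigma}\sum_{I\text{ copy of }\sigma}\ \sum_Q\frac4M\,r(I,Q)=\frac{32}M.$$
By the choice of $M$, the first parts form a vector of $\ell_2$-norm at most $1$.

If $r(I,Q)\geq4/M$, whole cells of $I$ cover at least half of $I\cap Q$, so that $r(I,Q)\lambda(I)\leq2\lambda(Q)$. The contribution of $I$ is then at most
$$\min\big(\lambda(I)^{1/2},\ 4\lambda(Q)\lambda(I)^{-1/2}\big),$$
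and it is zero if $\lambda(I)=0$. The copies having a given interior point are nested, and their measures decrease by a factor at least $4$ at each step. Summing two geometric series for each endpoint of $Q$, we bound the second part by $16\lambda(Q)^{1/2}$. Hence $\var(\alpha a)\leq17$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
The space $\ell_2(W)$ is also a section sum. Apply the two lemmas to each of its summands, and identify the resulting spaces $\R^k$ with the functions on successive disjoint intervals $I_1,I_2,\dots$ of $\N$. By \eqref{Jupper}, the maps $\alpha$ define a bounded operator from $\ell_2(W)$ to $J$. Since $\sum_n\var(x|_{I_n})^2\leq\var(x)^2$, the maps $\beta$ define a bounded left inverse. So $J$ is isomorphic to $J_0\oplus\ell_2(W)$ for some $J_0$, and therefore to $J\oplus W$.
\end{proof}

The second proposition is obtained by selecting a branch in a weakly null tree, as in \cite{OS}. The point is that a branch of $T_{K_i}$ can cut a block of a much higher tree only through a few consecutive levels.

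\begin{proof}[Proof of Proposition \ref{nonembed}]
Write $K=K_i$ and fix $\delta\in(0,1)$. Put $y(v)=Ue_v$ for $v\in D_i$, and $y(v)=0$ for the other $v\in T_K$. Then $y(v)$ tends weakly to $0$ along any sequence of distinct nodes. In all the trees together, only finitely many nodes have weight below a given bound. Starting with $N_0=0$, we can thus choose inductively nodes $v_1\prec v_2\prec\cdots$ of $T_K$, where $v_t$ has length $t$, finitely supported vectors $y_t$, and integers $N_1<N_2<\cdots$ such that:
\begin{itemize}
\item $\|y_t-y(v_t)\|\leq\delta2^{-t}$;
\item the $J$-components of the $y_t$ have supports as required for \eqref{Jlower};
\item the other components of $y_t$ are supported by nodes of weight in $(N_{t-1},N_t]$;
\item $2^{\wt(v_t)}k2^{-k}\leq1$ for all $k>N_t$.
\end{itemize}
The process stops at a maximal node $\omega=v_m$, and we then replace $N_m$ by $\infty$. We claim that for all scalars $a_t$,
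\begin{equation}\label{lower}
\sum_ta_t^2\|y_t\|^2\leq d_i\Big\|\sum_ta_ty_t\Big\|^2.
\end{equation}
It is enough to check this in each summand. In $J$ it follows from \eqref{Jlower}. In $Z_{i'}$ with $i'<i$ it follows from \eqref{equiv}, because $K_{i'}+1\leq d_i$.

Let $i'>i$ and $K'=K_{i'}$. The \emph{date} of $u\in T_{K'}$ is the node $v_t$ such that $N_{t-1}<\wt(u)\leq N_t$. Dates are non-decreasing along chains. Say that $u$ is \emph{split} if the nodes of $B(u)$ do not all have the same date. Let $\xi(w)$ be the expected number of split nodes in the random descent from $w$. Then $\xi(w)\leq K'$, and $\xi(w)=0$ if $w$ is not split. If $w$ is split,
$$\xi(w)=1+\frac1{n(w)}\sum_{u\in S(w)}\xi(u).$$

We show by induction on $j$ that $\xi(w)\leq4j$ whenever the dates of $B(w)$ lie in a block of $\omega$ of level $j$. This is clear for $j=0$. Consider a block of $\omega$ of level $j\geq1$, with first node $v_t$. It is cut into $2^{\wt(v_t)}$ blocks of level $j-1$ and one single node. We may assume that $w$ is split. With at most $2^{\wt(v_t)}$ exceptions, each $u\in S(w)$ has all the dates of $B(u)$ in one of these pieces, and then $\xi(u)\leq4j-4$. If the first node $s$ of $B(w)$ has a date later than $v_t$, then $\wt(s)>N_t$. Since $K'\leq\wt(s)$, we get in this case
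$$\xi(w)\leq1+(4j-4)+2^{\wt(v_t)}K'2^{-\wt(s)}\leq4j-2.$$
For a general $w$ we use a second induction, on $\lev(w)$. With at most one exception, each $B(u)$, $u\in S(w)$, either has the single date $v_t$ or begins at a later date. So $\xi(w)\leq1+(4j-2)+2/n(w)\leq4j$. This completes both inductions. In particular $\xi(w)\leq4K\leq d_{i'}$ for every $w\in T_{K'}$.

Stopping the descent at its first non-split node, we write
$$G_w=\sum_{u\text{ split}}G_w(u)e_u+G',$$
where $G'$ is a convex combination of vectors $G_u$ with $u$ not split. The split nodes of a descent have consecutive levels. So the expected number of those which lie in $D_{i'}$ is at most $1+\xi(w)/d_{i'}\leq2$. If $D(t)$ is the set of nodes of $D_{i'}$ with date $v_t$, it follows that $\sum_t\rho(G_w1_{D(t)})\leq3$. By the definition of $\rho$, we get $\sum_t\rho(c1_{D(t)})\leq3\rho(c)$ for all $c\geq0$. This proves \eqref{lower}.

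Now take $a_t=G_\omega(v_t)^{1/2}$ if $v_t\in D_i$, and $a_t=0$ otherwise. Then $a_t\leq1$, $\|\sum a_te_{v_t}\|\leq1$ and $\sum a_t^2=d_i^2+1$. So \eqref{lower} gives $(1-\delta)^2d_i^2\leq d_i(\Lambda+\delta)^2$, and we let $\delta$ tend to $0$.
\end{proof}

\section{The nonlinear estimates in the trees}

This section contains the proof of Proposition \ref{pairs}. The target space will have one summand for each block, repeated finitely many times. The map $f$ sends the coordinate $x(v)$ to blocks which contain $v$. Their level is the highest one for which the block has so far used only a small part of the available mass of $x^2$. The coordinate is shared among the possible ends of this block in proportion to the mass which goes there.

We write $T=T_K$. Choose an integer $R\geq2$, and then an integer $N$, such that
\begin{equation}\label{RN}
(8K+4)R^{-1/2}\leq\eps^2,\qquad\big((K+1)^3R^{3R}+K\big)2^{-N}\leq\frac1{K+1}.
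\end{equation}
Let $\eta_l=R^{-3l}$ for $1\leq l\leq R$, and let $F$ be the finite set $\{v\in T:\wt(v)\leq N\}$. For each $v\in T$, fix once and for all an extension $\omega_v\in\Omega$.

Let $c$ be a probability vector on $T$. We attach to it the probability $\mu=\sum_vc(v)\delta_{\omega_v}$ on $\Omega$, and we write $\mu(v)=\mu\{\omega:\omega\succeq v\}$. Thus
\begin{equation}\label{mu}
\sum_{u\succeq v}c(u)\leq\mu(v),\qquad\sum_{w\in C_j(v)}\mu(w)=\mu(v).
\end{equation}
With the convention $0/0=0$, and for $j\geq\lev(v)$, put
$$p(v)=\frac{c(v)}{\mu(v)},\qquad P_j(v)=\sum_{s_j(v)\preceq u\preceq v}p(u).$$
Let $j_l(v)$ be the largest $j$ with $\lev(v)<j\leq K$ and $P_j(v)\leq\eta_l$, and let $j_l(v)=\lev(v)$ if there is none. When $c(v)>0$, we define a unit vector $\theta_v^c$ of $\ell_2(\{1,\dots,R\}\times T)$ by
$$\theta^c_v(l,w)=\Big(\frac{\mu(w)}{R\,\mu(v)}\Big)^{1/2}\quad\text{if }w\in C_{j_l(v)}(v),\qquad\theta_v^c(l,w)=0\quad\text{otherwise}.$$
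When $c(v)=0$ we set $\theta_v^c=0$. The first lemma says that these vectors hardly depend on $c$. Its proof uses the decrease of the Hellinger affinity along a filtration.

\begin{lm}\label{slow}
For all probability vectors $c$ and $d$ on $T$,
$$\sum_v\sqrt{c(v)d(v)}\,|\theta_v^c-\theta_v^d|\leq\eps.$$
\end{lm}

\begin{proof}
Let $\nu,q,Q_j$ be the analogues of $\mu,p,P_j$ for $d$. Let $\zeta$ be the measure on $T$ with masses $\sqrt{c(v)d(v)}$. It has total mass at most $1$, and a set whose $c$-mass or $d$-mass is at most $1/R$ has $\zeta$-measure at most $R^{-1/2}$.

We first discard $2K+2$ such sets. The minimal nodes $u$ with $\nu(u)>R\mu(u)$ form an antichain, on which the sum of $\mu$ is at most $1/R$. By \eqref{mu}, their extensions have $c$-mass at most $1/R$. We discard these extensions, as well as the set obtained by exchanging $c$ and $d$. The remaining set $\mathcal G$ contains the predecessors of its elements, and $\mu/R\leq\nu\leq R\mu$ on $\mathcal G$.

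For $1\leq j\leq K$, let $\mathcal D_j=\{v\in\mathcal G:\lev(v)<j,\ P_j(v)>R^2Q_j(v)\}$. If a block $B$ of level $j$ meets $\mathcal D_j$, and $v$ is the last node of $B\cap\mathcal D_j$, then
$$\sum_{u\in B\cap\mathcal D_j}q(u)\leq Q_j(v)\leq R^{-2}P_j(v)\leq R^{-2}\sum_{u\in B\cap\mathcal G}p(u).$$
Sum over the blocks of level $j$ of $\omega$, and integrate in $\omega$ with respect to $\nu$. This gives
$$\sum_{u\in\mathcal D_j}d(u)\leq R^{-2}\sum_{u\in\mathcal G}\nu(u)p(u)\leq\frac1R.$$
We discard the sets $\mathcal D_j$ and those obtained by exchanging $c$ and $d$.

Let $v$ be a remaining node with $c(v)d(v)>0$. For each $j>\lev(v)$, the numbers $P_j(v)$ and $Q_j(v)$ are within a factor $R^2$ of each other, so at most one threshold $\eta_l$ separates them. Hence $c$ and $d$ give the same level $j_l(v)$ for all but at most $K$ indices $l$. Each of the exceptional indices contributes $2/R$ to $|\theta_v^c-\theta_v^d|^2$. Put $h=\sqrt{\mu\nu}$. An index with common level $j$ contributes $2\chi_j(v)/R$, where
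$$\chi_j(v)=1-\frac1{h(v)}\sum_{w\in C_j(v)}h(w)\geq0.$$
This is zero if $j=\lev(v)$. Otherwise $v$ belongs to the set
$$\mathcal E_j=\{v:\ c(v)d(v)>0,\ \lev(v)<j,\ P_j(v)\leq1/R,\ Q_j(v)\leq1/R\}.$$
Since $|\theta_v^c-\theta_v^d|^2\leq2$ for every $v$, we obtain
\begin{equation}\label{slow2}
\int|\theta_v^c-\theta_v^d|^2\,d\zeta(v)\leq(4K+4)R^{-1/2}+\frac{2K}R+2\sum_{j=1}^K\int_{\mathcal E_j}\chi_j\,d\zeta.
\end{equation}

For $u\in T\setminus\Omega$, let $\partial h(u)=h(u)-\sum_ih(u^\frown i)$, which is non-negative by the Cauchy--Schwarz inequality. The sum of $h$ over the nodes of length $k$ is at most $1$. It tends to $0$ as $k\to\infty$, because $\mu$ and $\nu$ are carried by finite sequences. Telescoping, we get $\sum_u\partial h(u)\leq1$ and, for $v\in\mathcal E_j$,
$$h(v)\chi_j(v)=\sum\big\{\partial h(u):\ v\preceq u\prec w\text{ for some }w\in C_j(v)\big\}.$$
The nodes $u$ in this sum satisfy $\lev(u)<j$ and $s_j(u)=s_j(v)$. As $\sqrt{cd}=h\sqrt{pq}$,
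$$\int_{\mathcal E_j}\chi_j\,d\zeta\leq\sum_{\lev(u)<j}\partial h(u)\sum_{\substack{v\in\mathcal E_j\\ s_j(u)\preceq v\preceq u}}\sqrt{p(v)q(v)}\leq\frac1R.$$
Indeed the inner sum is at most $\sqrt{P_j(v')Q_j(v')}\leq1/R$, where $v'$ is its last node. So \eqref{slow2} is at most $(8K+4)R^{-1/2}\leq\eps^2$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

The second lemma will bound the norm of $f(x)$. We denote the set of nodes which are sent to the block $B(w)$ by
$$I_l(w)=\{v\in B(w):\ j_l(v)=\lev(w)\}.$$

\begin{lm}\label{bounded}
If the probability vector $c$ vanishes on $F$, then for $1\leq l\leq R$,
$$\sum_{w\in T}\mu(w)\,\rho\big(p1_{I_l(w)}\big)\leq6\rho(c).$$
\end{lm}

\begin{proof}
For $\omega\in\Omega$, the sets $I_l(w)$, $w\preceq\omega$, form a partition of $B(\omega)=\{v:v\preceq\omega\}$. For $y\geq0$ put $\rho_\omega(y)=\sum_{w\preceq\omega}\rho(y1_{I_l(w)})$. This function is monotone and sublinear, and $\rho_\omega(y)\leq\sum_{v\preceq\omega}y(v)$. We have to bound $\int\rho_\omega(p)\,d\mu(\omega)$.

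\emph{Step 1: removing the blocks which begin in $F$.} Say that $w$ is \emph{late} if the first node of $B(w)$ is not in $F$. For every $w$ we can write
$$G_w1_{T\setminus F}=a_w+\sum_ub_w(u)G_u,$$
where $a_w,b_w\geq0$, $\|a_w\|_1\leq2$, $\|b_w\|_1\leq1$, and $b_w$ is supported by late nodes $u\preceq w$. This is trivial, with $a_w=0$, if $w\in F$ or $w$ is late. Otherwise at most one $u\in S(w)$ is neither in $F$ nor late, and the claim follows by induction on the level, since $1+2/n(w)\leq2$.

Take $0\leq m\leq c$ with $c\leq\sum m(w)G_w$. Put $b=\sum m(w)b_w$ and $a=b+\sum m(w)a_w$. As $c$ vanishes on $F$,
\begin{equation}\label{cover}
c\leq a+\sum_{w\text{ late}}b(w)(G_w-e_w),\qquad\|a\|_1\leq3\|m\|_1,\quad\|b\|_1\leq\|m\|_1.
\end{equation}
Moreover $\sum_{u\succeq v}b(u)\leq\sum_{w\succeq v}m(w)\leq\mu(v)$ by \eqref{mu}. So the numbers
$$M_j(v)=\frac1{\mu(v)}\sum_{w\in C_j(v)}b(w),\qquad M^*(u)=\max_{v\in B(u)}M_{\lev(u)+1}(v)$$
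lie in $[0,1]$. They are defined for $j\geq\lev(v)$ and for $u\notin\Omega$ respectively. Let $\omega\in\Omega$ with $\mu(\omega)>0$, and let $L(\omega)$ be the set of late nodes $w\preceq\omega$ of level at least $1$. By \eqref{Gindep} and \eqref{cover}, we have on $B(\omega)$
\begin{equation}\label{branch}
p\leq\frac a\mu+\sum_{w\in L(\omega)}\frac1{n(w)}\sum_{u\in S(w)}M^*(u)\,G_u.
\end{equation}
The first term satisfies $\int\rho_\omega(a/\mu)\,d\mu(\omega)\leq\|a\|_1$.

\emph{Step 2: most blocks are kept in one piece.} Fix $\omega$ and put $\Pi(\omega)=\sum_{v\preceq\omega}p(v)$, so that $\int\Pi\,d\mu=1$. The blocks of $\omega$ of a given level are disjoint. Hence at most $(K+1)\Pi(\omega)/\eta_l$ blocks $B(w)$ of $\omega$ satisfy $\sum_{v\in B(w)}p(v)>\eta_l$. In each of them, mark the first node $v$ with $P_{\lev(w)}(v)>\eta_l$. At most $(K+1)^2\Pi(\omega)/\eta_l$ blocks of $\omega$ contain a marked node.

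Suppose that $u\preceq\omega$ and that $B(u)$ contains no marked node. Then $j_l(v)\geq\lev(u)$ for all $v\in B(u)$. For each $j>\lev(u)$, the inequality $P_j(v)\leq\eta_l$ holds either for all $v\in B(u)$ or for none. So $j_l$ is constant on $B(u)$, this block lies in a single set $I_l(w)$, $w\preceq\omega$, and $\rho_\omega(G_u)\leq1$. For the other $u$ we use $\rho_\omega(G_u)\leq K+1$, together with $M^*(u)\leq1$ and $n(w)\geq2^N$ for $w\in L(\omega)$. Now \eqref{branch} gives
\begin{equation}\label{step2}
\int\rho_\omega(p)\,d\mu\leq3\|m\|_1+\frac{(K+1)^3}{\eta_l\,2^N}+\int\sum_{w\in L(\omega)}\frac1{n(w)}\sum_{u\in S(w)}M^*(u)\,d\mu(\omega).
\end{equation}

\emph{Step 3: a martingale estimate.} Fix $j\geq1$ and a node $s\notin F$, with $\mu(s)>0$, at which a block of level $j$ begins. Put $n=2^{\wt(s)}$. Draw $\omega$ according to $\mu$ conditioned on $\omega\succeq s$, and let $v$ move along $\omega$ from $s$ to the end of this block, where it stops. By the last property of the sets $C_j(v)$ stated in section 2, $M_j(v)$ is a martingale. It takes its values in $[0,1]$ and has mean $M_j(s)$.

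Let $u_0=s$, and let $u_1,\dots,u_n$ be the last nodes of the successive blocks of level $j-1$ inside this block. They are reached at stopping times. Put
$$O_k=\max_{u_{k-1}\preceq v\preceq u_k}|M_j(v)-M_j(u_{k-1})|,$$
so that $M^*(u_k)\leq M_j(u_{k-1})+O_k$. Doob's $L_2$ inequality and the orthogonality of martingale increments give $\sum_k\E O_k^2\leq4\E M_j(u_n)^2\leq4M_j(s)$. Hence
$$\E\,\frac1n\sum_{k=1}^nM^*(u_k)\leq M_j(s)+2\Big(\frac{M_j(s)}n\Big)^{1/2}\leq2M_j(s)+\frac1n.$$
Multiply by $\mu(s)$ and sum over $j$ and $s$. The sets $C_j(s)$ which occur are pairwise disjoint, and the weight is strictly increasing along chains. So the last integral in \eqref{step2} is at most
$$2\|b\|_1+K\int\sum_{s\preceq\omega,\ s\notin F}2^{-\wt(s)}\,d\mu(\omega)\leq2\|m\|_1+K2^{-N}.$$
By Lemma \ref{push}, $\|m\|_1$ can be taken arbitrarily close to $\rho(c)$. With \eqref{RN} and \eqref{equiv}, we conclude that $\int\rho_\omega(p)\,d\mu\leq5\rho(c)+\frac1{K+1}\leq6\rho(c)$.
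\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Let $D'=D\setminus F$, and let $Y'$ be the $\ell_2$-sum of the sections $X_K(B(w)\cap D')$ over all $(l,w)\in\{1,\dots,R\}\times T$. For $z=(z_{l,w})\in Y'$ and $v\in D'$, let $z[v]$ be the vector $(z_{l,w}(v))_{l,w}$ of $\ell_2(\{1,\dots,R\}\times T)$.

Let $x\in X_K(D')$ and $z\in Y'$ have Euclidean norm $1$. Then $c(v)=x(v)^2$ and $d(v)=|z[v]|^2$ are probability vectors supported by $D'$. We set
$$f'(x)[v]=x(v)\,\theta_v^c,\qquad g'(z)(v)=\langle z[v],\theta_v^d\rangle,$$
and we extend $f'$ and $g'$ by positive homogeneity. The first formula makes sense because $\theta_v^c(l,w)=0$ unless $v\in B(w)$.

If $z=f'(x)$ then $d=c$, so $g'(f'(x))=x$. The rest of (P1) is clear. Property (P2) follows from Lemma \ref{slow}, since
$$\langle g'(z),x\rangle-\langle z,f'(x)\rangle=\sum_vx(v)\,\langle z[v],\theta_v^d-\theta_v^c\rangle.$$
By the subadditivity of $\rho$ and by Lemma \ref{bounded},
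$$\|g'(z)\|^2\leq\rho(d)\leq\sum_{l,w}\rho(z_{l,w}^2)=\|z\|^2,\qquad\|f'(x)\|^2=\frac1R\sum_{l,w}\mu(w)\rho\big(p1_{I_l(w)}\big)\leq6\|x\|^2.$$

It remains to put back the coordinates in $F$. Let $Y=X_K(D\cap F)\oplus Y'$ and define, for $x\in X_K(D)$ and $(y,z)\in Y$,
$$f(x)=\big(x1_F,\ f'(x1_{D'})\big),\qquad g(y,z)=y+g'(z).$$
Properties (P1) and (P2) still hold. We have $\|f(x)\|^2\leq7\|x\|^2$. Since $y$ and $g'(z)$ have disjoint supports, $\|g(y,z)\|^2\leq\|y\|^2+\|z\|^2$.
\end{proof}

\section{Application to the dual space and to the James tree space}

The space $JT$ of \cite{James74} is the completion of the finitely supported functions on the dyadic tree for the norm $\sup\big(\sum_k(\sum_{t\in I_k}x(t))^2\big)^{1/2}$, where $(I_k)$ runs through the finite families of disjoint segments of that tree. Restriction to a branch is a projection onto a subspace isomorphic to $J$. Recall also that $J^{**}$ is isomorphic to $J$ \cite{James50}. Theorem \ref{intro2} is contained in the following statement.

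\begin{thm}
For every $A\subset\N$, the space $J^*\oplus Z_A^*$ is uniformly homeomorphic to $J^*$, and $JT\oplus Z_A$ is uniformly homeomorphic to $JT$. In each of these two families, sets $A$ and $A'$ with infinite symmetric difference give non-isomorphic spaces.
\end{thm}

\begin{proof}
Identify the dual of a $\kappa$-Hilbertian space with the space itself through the inner product. It is again $\kappa$-Hilbertian, for the dual norm $\|\cdot\|_*$. Let $(f,g)$ be given by Proposition \ref{pairs}, with $\eps\leq\kappa^{-2}=(K+1)^{-1}$. By (P2),
$$\langle z,f(x)\rangle\leq\langle g(z),x\rangle+\eps|x||z|\leq4\|z\|\,\|x\|_*.$$
So $\|f(x)\|_*\leq4\|x\|_*$, and likewise $\|g(z)\|_*\leq4\|z\|_*$. Thus $(f,g)$ is also an $\eps$-pair between the dual spaces. The proof of Theorem \ref{main} then gives a section sum $W$ such that $Z_A^*\oplus W^*$ is uniformly homeomorphic to $W^*$. By Proposition \ref{absorb}, $J^*\oplus W^*$ is isomorphic to $J^*$, so $J^*\oplus Z_A^*$ is uniformly homeomorphic to $J^*$. The dual of $J^*\oplus Z_A^*$ is isomorphic to $J\oplus Z_A$, and Theorem \ref{main} distinguishes these spaces.

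Since $J$ is isomorphic to a direct summand of $JT$, Theorem \ref{main} shows that $JT\oplus Z_A$ is uniformly homeomorphic to $JT$. The proof of Proposition \ref{nonembed} uses only three properties of $J$: finitely supported vectors are dense, the coordinate functionals are continuous, and \eqref{Jlower} holds as soon as each vector vanishes on a finite set determined by the preceding ones. They all hold in $JT$, where \eqref{Jlower} is valid for vectors supported by successive bands of generations. Hence $JT\oplus Z_A$ does not embed isomorphically into $JT\oplus Z_{A'}$ when $A\setminus A'$ is infinite.
\end{proof}

\end{document}
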